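# The stationary phase formula for enhanced ind-sheaves, by transforming the test object

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Agnolo and Kashiwara proved that the enhanced Fourier–Sato transform on the complex line matches the multiplicity of an exponential factor with that of its Legendre transform. Their theorem concerns $\mathbb R$-constructible objects with a normal form, in generic directions. We give a short proof that removes these three hypotheses and yields an isomorphism of functors. We transform the explicit sheaves that test for an exponential factor, so that nothing needs to be known about the object being tested. The proof uses Fourier inversion, the cohomology of an interval, and calculus in two variables.

## 1. Introduction

### Known results

The stationary phase formula says that the unbounded, nonlinear exponential factors of the Fourier transform of a holonomic $\mathcal D$-module on the line are the Legendre transforms of those of the module. It goes back to Malgrange [Ma]. Following Laumon [La], Bloch–Esnault [BE] and García López [GL] introduced local Fourier transforms, which Fang [Fa], Sabbah [Sa] and Graham-Squire [GS] computed explicitly. Mochizuki [Mo] also determined the Stokes structure.

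D'Agnolo and Kashiwara proved a topological theorem, over any field $k$, that implies this formula. Let $\mathsf L$ be the enhanced Fourier–Sato transform and $\mathsf G_{(a,\theta,f)}$ their multiplicity test functor; the definitions are recalled in §2. Let $(a,\theta,f)$ be an admissible Puiseux germ with Legendre transform $(b,\eta,g)$. Their main theorem [DK18, Theorem 7.5.1] states that
$$\mathsf G_{(b,\eta,g)}(\mathsf LK)\simeq \mathsf G_{(a,\theta,f)}(K)$$
if $K$ is $\mathbb R$-constructible, $K$ has normal form at $a$, and $\eta$ is generic.

Their proof has four main ingredients:

1. a lift of the normal form from ind-sheaves to sheaves;
2. the structure theorem for constructible enhanced sheaves on generic sectors, with asymptotics of subanalytic functions;
3. Tamarkin's theorem on the microsupport of the transform;
4. the behaviour of pure sheaves under quantized contact transformations, with a Maslov index computation.

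For the solution complexes of holonomic $\mathcal D$-modules, Kudomi and Takeuchi [KT] gave another proof, valid in all directions. They construct a global sheaf model of $K$ and compute its transform by a Morse theory with several Morse functions. They also treat linear exponential factors, as does [DK23]. Linear factors are excluded in [DK18], and we do not discuss them.

### What is new

**Theorem 1.** *Let $k$ be a field and $(a,\theta,f)$ an admissible Puiseux germ on the complex line $\mathbb V$, with Legendre transform $(b,\eta,g)$. There is an isomorphism*
$$\mathsf G_{(b,\eta,g)}(\mathsf LK)\simeq \mathsf G_{(a,\theta,f)}(K),$$
*functorial in $K\in \mathrm E^{\mathrm b}_+(\mathrm Ik_{\mathbb V_\infty})$.*

No constructibility, normal form or genericity is assumed. The proof, in §3, uses none of the four ingredients above and no Morse theory. It treats all positions of $a$ and $b$ at once. In §4 we deduce the formulations in terms of multiplicities and of $\mathcal D$-modules, [DK18, Theorems 1.1 and 1.2].

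The idea is as follows. The functor $\mathsf G_{(a,\theta,f)}$ is a direct limit of functors $\operatorname{Hom}(T,-)$, where $T$ is the constant sheaf on a thin region along the graph of $-\operatorname{Re}f$. Since $\mathsf L$ is an equivalence, it suffices to compute $\mathsf LT$. We taper the region so that it lies between the graphs of two saddle functions. Then $\mathsf LT$ is found by integrating over a closed interval and then over an open one. It is the constant sheaf on a region along the graph of $-\operatorname{Re}g$, whose thickness is the same up to a factor $e$.

Some of the devices have precedents. Kashiwara and Schapira [KS16, §5] computed the transform of the epigraph of a convex function, and Lemma 3 is a local analogue for saddle functions. Lens-shaped test sheaves appear in Guillermou–Viterbo [GV]. The flow in Lemma 4 is an instance of Moser's trick [Ms].

## 2. Definitions

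Let $\mathbb V=\mathbb C_z$ and $\mathbb V^*=\mathbb C_w$. We write $A\asymp B$ if $A/B$ lies between two positive constants.

### 2.1. Puiseux germs and the Legendre transform

For $a\in\mathbb V$ put $z_a=z-a$, and put $z_\infty=1/z$. Let $\theta$ be a real tangent direction at $a\in\mathbb V\cup\{\infty\}$. A *sectorial neighbourhood* of $\theta$ is an open subset of $\{0<|z_a|<1\}$ containing a small open sector around $\theta$. "Near $\theta$" means on some such set.

A *Puiseux germ* $(a,\theta,f)$ is a holomorphic function near $\theta$ given by a convergent Laurent series, with finite polar part, in some root $z_a^{1/\ell}$. It is *admissible* if $f$ is unbounded and, when $a=\infty$, is not a linear function plus a bounded one. Equivalently,
$$f(z)=b_0z+\gamma\,(z-a_0)^\lambda+\text{terms of smaller order},\qquad \gamma\neq0, \tag{1}$$
in one of the following cases, which also define the point $b$.

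| $a$ | $\lambda$ | $a_0$ | $b_0$ | $b$ |
|---|---|---|---|---|
| finite | $\lambda<0$ | $a$ | $0$ | $\infty$ |
| $\infty$ | $0<\lambda<1$ | $0$ | arbitrary | $b_0$ |
| $\infty$ | $\lambda>1$ | $0$ | $0$ | $\infty$ |

Put $w=f'(z)$ and $n=\ell\,|\lambda-1|$. By (1), $w_b^{1/n}$ is a holomorphic function of $z_a^{1/\ell}$ with a simple zero at the origin. Hence $f'$ maps a basis of sectorial neighbourhoods of $\theta$ biholomorphically onto a basis of sectorial neighbourhoods of a direction $\eta$ at $b$, and
$$|w_b|\asymp|z_a|^{|\lambda-1|}. \tag{2}$$
The *Legendre transform* is the Puiseux germ $(b,\eta,g)$ defined by
$$g(f'(z))=f(z)-zf'(z).$$

### 2.2. The Fourier–Sato transform

Write $\mathcal E(\mathbb V)=\mathrm E^{\mathrm b}_+(\mathrm Ik_{\mathbb V_\infty})$ for the category of enhanced ind-sheaves on the bordered space $\mathbb V_\infty=(\mathbb V,\mathbb P^1)$; see [DK16]. Every bounded complex of sheaves on $\mathbb V\times\mathbb R_t$, constructible or not, functorially defines an object of $\mathcal E(\mathbb V)$, which we denote by the same letter. For a locally closed set $Z$, the sheaf $k_Z$ is the constant sheaf on $Z$ extended by zero.

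The functor $\mathsf L:\mathcal E(\mathbb V)\to\mathcal E(\mathbb V^*)$ is the integral transform with kernel $k_{\{t\ge \operatorname{Re}zw\}}[1]$. Theorem 1 needs only two facts about it.

**(L1)** For a complex of sheaves $F$ there is a functorial isomorphism
$$\mathsf LF\simeq Rq_!\,p^{-1}F[1],\qquad p(z,w,s)=(z,s-\operatorname{Re}zw),\quad q(z,w,s)=(w,s).$$

This is the definition unwound. In the enhanced category the kernel is isomorphic to $k_{\{t=\operatorname{Re}zw\}}[1]$, and convolution with it is a translation in $t$. The proper direct image of ind-sheaves agrees with $Rq_!$ on sheaves because $\mathbb P^1$ is compact (see [DK23, §2]).

**(L2)** *Fourier inversion* ([Ta], [KS16, §5]): $\mathsf L$ is an equivalence of triangulated categories.

Recall the reason. The composite with the transform of opposite sign has as kernel the integral over $w$ of $k_{\{t\ge\operatorname{Re}(z-z')w\}}[2]$. A closed half-plane has no compactly supported cohomology, so this integral is the identity kernel $k_{\{z=z',\,t\ge0\}}$.

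### 2.3. The test functor

Let $v\le u$ be upper semicontinuous functions from an open set $U\subset\mathbb V$ to $\mathbb R\cup\{+\infty\}$. Put
$$E_U^{u\rhd v}=k_{\{(z,t)\in U\times\mathbb R\;:\;v(z)<-t\le u(z)\}}.$$
With all sets taken in $U\times\mathbb R$, we have
$$E_U^{u\rhd v}=\ker\bigl(k_{\{t+u\ge0\}}\to k_{\{t+v\ge0\}}\bigr)=\operatorname{coker}\bigl(k_{\{t+u<0\}}\to k_{\{t+v<0\}}\bigr). \tag{3}$$
If $U'\subset U$, $u'\ge u$ and $v'\ge v$, both descriptions give the same *canonical morphism* $E_{U'}^{u'\rhd v'}\to E_U^{u\rhd v}$. It is the identity on every stalk where both sheaves are nonzero.

The *multiplicity test functor* of [DK18, §6.3] is defined by
$$H^n\mathsf G_{(a,\theta,f)}(K)=\varinjlim_{\Omega,c,\delta,\varepsilon}\operatorname{Hom}_{\mathcal E(\mathbb V)}\Bigl(E_\Omega^{\operatorname{Re}f+c\;\rhd\;\operatorname{Re}f-\delta|z_a|^{-\varepsilon}},\,K[n]\Bigr). \tag{4}$$
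Here $\Omega$ runs over the sectorial neighbourhoods of $\theta$, while $c\to+\infty$ and $\delta,\varepsilon\to0^+$. The transition maps come from the canonical morphisms. As in [DK18], we identify an object of the derived category of $k$ with its graded cohomology.

## 3. Proof of Theorem 1

Put $\varphi=\operatorname{Re}f$ and $r=|z-a_0|$, so that $r^\lambda=|z_a|^{-|\lambda|}$.

### Step 1. A sector on which $\varphi$ is a saddle

By (1), as $z$ tends to $a$ in the direction $\theta$, the phases of $z-a_0$, $f'(z)-b_0$ and $f''(z)$ tend to unit complex numbers $\omega_0,\omega_1,\omega_2$. Choose a unit complex number $\nu$ with
$$\operatorname{Re}(\nu^2\omega_2)<0,\qquad \operatorname{Re}(\nu\omega_1)\ne0,\qquad \operatorname{Im}(\omega_0/\nu)>0.$$
This is possible: the first condition defines two opposite open arcs, and the others exclude finitely many points and fix a sign.

Use real coordinates $z=a_0+\nu(x+iy)$. Then $\varphi_x=\operatorname{Re}(\nu f')$ and $\varphi_{xx}=-\varphi_{yy}=\operatorname{Re}(\nu^2f'')$. Consider a sector
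$$S=\{(x,y): y\in I,\ \alpha y\le x\le\beta y\},\qquad I=\begin{cases}(0,R]&\text{if }a\ne\infty,\\ [R,\infty)&\text{if }a=\infty,\end{cases}$$
whose interior $U$ is a sectorial neighbourhood of $\theta$. Put $\partial S=S\setminus U$, and note that $r\asymp y$ on $S$.

Take first the aperture and then $I$ small enough. Then $f$ is holomorphic on a neighbourhood of $S$, and $f'$ maps $U$ biholomorphically onto a sectorial neighbourhood $U^*$ of $\eta$. Moreover:

- **(S1)** $\varphi_{yy}=-\varphi_{xx}\ge2\mu$ on $S$, where $\mu=\kappa r^{\lambda-2}$ for some constant $\kappa>0$.
- **(S2)** $|\varphi_x-\operatorname{Re}(\nu b_0)|\asymp r^{\lambda-1}$ on $S$.
- **(S3)** $\varphi_x(\alpha y,y)$ and $\varphi_x(\beta y,y)$ are monotone functions of $y\in I$.

The first two properties follow from (1) and the choice of $\nu$. The third holds because these two functions are convergent real Puiseux series in $y$ or $1/y$.

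### Step 2. Tapering the test sheaves

A *gauge* is a lower semicontinuous function $\rho:U\to[0,\infty)$ such that $\rho\ge|z_a|^{-\varepsilon}$ near $\theta$ for some $\varepsilon>0$. Positive multiples and finite minima of gauges are gauges. For a gauge $\rho$ and $c\ge0$, put
$$T_f(c,\rho)=E_U^{\varphi+c\;\rhd\;\varphi+c-\rho}.$$
Write $(c,\rho)\preceq(c',\rho')$ if $c\le c'$ and $c-\rho\le c'-\rho'$. This order is directed, and the canonical morphisms make the $T_f(c,\rho)$ a projective system.

The sheaf in (4) is $T_f\bigl(c,(c+\delta|z_a|^{-\varepsilon})1_\Omega\bigr)$. These special pairs are cofinal: given $(c,\rho)$, we have $c+|z_a|^{-\varepsilon}\le\rho$ on $\Omega$ for suitable small $\varepsilon$ and $\Omega$. Therefore
$$H^n\mathsf G_{(a,\theta,f)}(K)=\varinjlim_{(c,\rho)}\operatorname{Hom}\bigl(T_f(c,\rho),K[n]\bigr). \tag{5}$$
The same definitions and formula apply to $(b,\eta,g)$ on $U^*$.

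Call a gauge *gentle* if it is smooth, vanishes in a neighbourhood of $\partial S$, and satisfies
$$\rho\le\mu r^2,\qquad|\nabla\rho|^2\le\mu\rho,\qquad\|\nabla^2\rho\|\le\mu. \tag{6}$$

**Lemma 2.** *Every gauge $\rho_0$ is bounded below by a gentle gauge. Hence the limit (5) may be taken over gentle gauges only.*

*Proof.* Choose $0<\varepsilon\le|\lambda|$ and a sectorial neighbourhood $\Omega$ of $\theta$ on which $\rho_0\ge|z_a|^{-\varepsilon}$. Choose a smooth cutoff $\chi=\chi_1(x/y)\chi_2(y)$ on $S$, with values in $[0,1]$, supported in $\Omega$ and equal to $1$ near $\theta$.

The function $\sigma=\chi\,|z_a|^{-\varepsilon/2}$ satisfies $\|\nabla^j\sigma\|\le Cr^{\lambda/2-j}$ for $j=0,1,2$ and some constant $C$. So $\rho=\delta\sigma^2$ is a gauge with
$$\rho\le C^2\delta\, r^\lambda,\qquad|\nabla\rho|^2\le4C^2\delta\, r^{\lambda-2}\rho,\qquad\|\nabla^2\rho\|\le4C^2\delta\, r^{\lambda-2}.$$
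For small $\delta>0$, it is gentle and at most $\rho_0$. ∎

### Step 3. The transform is a minimax

For $w\in\mathbb V^*$ put
$$J_w=\{y\in I\setminus\{R\}:\ \varphi_x(\alpha y,y)>\operatorname{Re}(\nu w)>\varphi_x(\beta y,y)\}.$$
By (S3) this is an open interval, possibly empty. The condition $y\in J_w$ is open in $(y,w)$. If $y\in J_w$, then $\varphi_x(x,y)=\operatorname{Re}(\nu w)$ for some $x$, so (S2) gives $y^{\lambda-1}\asymp|\operatorname{Re}\nu(w-b_0)|$. Since $\lambda\ne1$, the interval $J_w$ has compact closure in $I$.

Consider the functions $u=\varphi+c-\rho$ on $S$, where $\rho$ is a gentle gauge or zero. By (S1) and (6),
$$u_{xx}\le-\mu,\qquad u_{yy}\ge\mu. \tag{7}$$
Define
$$u^w(z)=u(z)-\operatorname{Re}zw,\qquad m_u(y,w)=\max_{\alpha y\le x\le\beta y}u^w(x,y),\qquad u^*(w)=\inf_{y\in J_w}m_u(y,w),$$
with $\inf\varnothing=+\infty$. The function $m_u$ is continuous on $I\times\mathbb V^*$, and the operation $u\mapsto u^*$ preserves order. On $\partial S$ we have $\partial_xu^w=\varphi_x-\operatorname{Re}(\nu w)$. Strict concavity in $x$ therefore gives two facts.

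**(M1)** *On $J_w$, the function $m_u(\cdot,w)$ is smooth and strictly convex. Its critical points correspond to those of $u^w$ in $U$, with the same critical values.*

Indeed, for $y\in J_w$ the maximum is attained at the unique zero $x(y)$ of $\partial_xu^w$, which is interior. By the implicit function theorem, $\partial_ym_u=\partial_yu^w$ and $\partial_y^2m_u=u_{yy}-u_{xy}^2/u_{xx}>0$, both evaluated at $(x(y),y)$. Conversely, if $\partial_xu^w$ vanishes at $(x,y)\in U$, then $y\in J_w$.

**(M2)** *If two such functions $u,v$ have the same constant $c$, then $m_u(y,w)=m_v(y,w)$ for $y\in I\setminus J_w$.*

Indeed, either $y=R$, or both maxima are attained at the same end of $[\alpha y,\beta y]$. In both cases the claim follows from $u=v$ on $\partial S$.

**Lemma 3.** *Let $\rho$ be gentle, $u=\varphi+c$ and $v=u-\rho$. Then*
$$\mathsf L\,T_f(c,\rho)\simeq E_{\mathbb V^*}^{u^*\rhd v^*},$$
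*compatibly with the canonical morphisms as $(c,\rho)$ varies.*

*Proof.* We use (L1), and factor $q$ as
$$S\times\mathbb V^*\times\mathbb R\xrightarrow{\ q_1\ }I\times\mathbb V^*\times\mathbb R\xrightarrow{\ q_2\ }\mathbb V^*\times\mathbb R,$$
where $q_1$ forgets $x$ and $q_2$ forgets $y$. We have $p^{-1}T_f(c,\rho)=k_{B_u\setminus B_v}$, where
$$B_u=\{(z,w,s):z\in S,\ s+u^w(z)\ge0\}.$$

The map $q_1$ is proper. By concavity, the nonempty fibres of $B_u$ are compact intervals. Hence $Rq_{1!}k_{B_u}\simeq k_{\{s+m_u\ge0\}}$, and likewise for $v$. The exact sequence $0\to k_{B_u\setminus B_v}\to k_{B_u}\to k_{B_v}\to0$ and (M2) give
$$Rq_{1!}k_{B_u\setminus B_v}\simeq k_{\{m_v<-s\le m_u\}}=k_{C_v\setminus C_u},$$
where
$$C_u=\{(y,w,s):y\in J_w,\ s+m_u(y,w)<0\}.$$

The set $C_u$ is open, and its image under $q_2$ is the open set $\{s+u^*<0\}$. By (M1), its nonempty fibres are open intervals. Integration along the fibres gives $Rq_{2!}k_{C_u}[1]\simeq k_{\{s+u^*<0\}}$, and likewise for $v$. The exact sequence $0\to k_{C_u}\to k_{C_v}\to k_{C_v\setminus C_u}\to0$ gives
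$$Rq_{2!}k_{C_v\setminus C_u}[1]\simeq k_{\{v^*<-s\le u^*\}}.$$

The isomorphisms for $q_1$ commute with restriction to closed subsets, and those for $q_2$ commute with extension by zero from open subsets. By (3), the result is compatible with the canonical morphisms. ∎

### Step 4. Evaluating the minimax

**Lemma 4.** *In the situation of Lemma 3, $u^*=v^*$ outside $U^*$. On $U^*$ we have*
$$u^*=\operatorname{Re}g+c,\qquad v^*=u^*-\rho^*,$$
*where $\rho^*$ is continuous, does not depend on $c$, and satisfies*
$$e^{-1}\rho\le\rho^*\circ f'\le e\,\rho. \tag{8}$$

*Proof.* For $0\le\tau\le1$, let $H_\tau$ be the Hessian of $u_\tau=u-\tau\rho$. The bounds (7) hold for $u_\tau$, so $H_\tau$ has one eigenvalue $\le-\mu$ and one $\ge\mu$. Thus $\|H_\tau^{-1}\|\le1/\mu$. By (6), the vector field $X_\tau=H_\tau^{-1}\nabla\rho$ satisfies
$$|X_\tau|\le r,\qquad|X_\tau\cdot\nabla\rho|\le\rho.$$

This field extends by zero to a smooth field on $\mathbb V\setminus\{a_0\}$. By the first bound, its trajectories cannot reach $a_0$ or $\infty$ in finite time, in either direction. Its flow $\Psi_\tau$ therefore exists for $0\le\tau\le1$. The flow fixes the complement of $U$, so it consists of diffeomorphisms of $U$. By the second bound,
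$$e^{-1}\rho\le\rho\circ\Psi_\tau\le e\,\rho. \tag{9}$$

Along a trajectory,
$$\frac{d}{d\tau}\bigl[(\nabla u_\tau)(\Psi_\tau z)\bigr]=-\nabla\rho+H_\tau X_\tau=0.$$
So $\Psi_\tau$ maps the critical points of $u^w$ in $U$ bijectively onto those of $u_\tau^w$. The former are the solutions of $f'(z)=w$.

Suppose $w\notin U^*$. By (M1), neither $m_u(\cdot,w)$ nor $m_v(\cdot,w)$ has a critical point in $J_w$. Either $J_w$ is empty, or each infimum is the smaller of the values at the two ends of $J_w$. By (M2), $u^*(w)=v^*(w)$.

Suppose $w=f'(z)$ with $z\in U$. By (M1), both infima are critical values:
$$u^*(w)=u^w(z)=\operatorname{Re}g(w)+c,\qquad v^*(w)=u_1^w(\Psi_1z).$$
Since $\Psi_\tau z$ is critical for $u_\tau^w$, the derivative of $\tau\mapsto u_\tau^w(\Psi_\tau z)$ is $-\rho(\Psi_\tau z)$. Hence
$$\rho^*(w)=\int_0^1\rho(\Psi_\tau z)\,d\tau,$$
and (8) follows from (9). ∎

### Step 5. Conclusion

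By (2), composition with $f'$ identifies the gauges on $U^*$ with the gauges on $U$. So $\rho^*$ is a gauge by (8). Lemmas 3 and 4 now give
$$\mathsf L\,T_f(c,\rho)\simeq T_g(c,\rho^*)$$
for all gentle $\rho$, compatibly with the canonical morphisms.

The map $(c,\rho)\mapsto(c,\rho^*)$ preserves order because $v\mapsto v^*$ does. Its image is cofinal. Indeed, given a gauge $\tilde\rho$ on $U^*$, Lemma 2 provides a gentle $\rho\le e^{-1}\tilde\rho\circ f'$, and then $\rho^*\le\tilde\rho$ by (8).

Taking limits over the pairs $(c,\rho)$ with $\rho$ gentle, we obtain from (5) and (L2)
$$\begin{aligned}
H^n\mathsf G_{(a,\theta,f)}(K)&\simeq\varinjlim\operatorname{Hom}\bigl(T_f(c,\rho),K[n]\bigr)\\
&\simeq\varinjlim\operatorname{Hom}\bigl(T_g(c,\rho^*),\mathsf LK[n]\bigr)\simeq H^n\mathsf G_{(b,\eta,g)}(\mathsf LK).
\end{aligned}$$
Each isomorphism is functorial in $K$. This proves Theorem 1. ∎

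## 4. Multiplicities and $\mathcal D$-modules

To recover the numerical forms of the formula, we check that $\mathsf G$ counts exponential factors. This is known [DK18, §6.3]. We give a direct proof so that no result of that paper is used.

For a Puiseux germ $(a,\theta,h)$ defined on a sectorial neighbourhood $\Omega_0$, put
$$F_h=k_{\{z\in\Omega_0,\ t+\operatorname{Re}h\ge0\}},\qquad \mathbb E^{\operatorname{Re}h}=k^{\mathrm E}\overset{+}{\otimes}F_h.$$
Thus $\mathbb E^{\operatorname{Re}h}$ is the ind-limit of the upward translates of $F_h$.

If $K$ has *normal form* at $a$, then by definition each direction $\theta$ has a sectorial neighbourhood $\Omega_0$ such that
$$k_{\Omega_0\times\mathbb R}\otimes K\simeq\bigoplus_i\mathbb E^{\operatorname{Re}h_i}$$
for finitely many Puiseux germs $h_i$. The *multiplicity* $\overline N(f)$ is the number of $i$ for which $h_i-f$ is bounded near $\theta$.

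**Lemma 5.** *If $K$ has normal form at $a$, then $\mathsf G_{(a,\theta,f)}(K)\simeq k^{\overline N(f)}$ for every Puiseux germ $(a,\theta,f)$.*

*Proof.* For $\Omega\subset\Omega_0$, the Hom spaces in (4) depend only on $k_{\Omega_0\times\mathbb R}\otimes K$. So we may take $K=\mathbb E^{\operatorname{Re}h}$. The standard description of morphisms into such an ind-limit [DK16, Proposition 4.7.9] reads
$$\operatorname{Hom}_{\mathcal E(\mathbb V)}\bigl(T_f(c,\rho),\mathbb E^{\operatorname{Re}h}[n]\bigr)\simeq\varinjlim_{d\to+\infty}\operatorname{Hom}_{D^b(k_{\mathbb V\times\mathbb R})}\bigl(T_f(c+d,\rho),F_h[n]\bigr).$$
Formula (5) did not use admissibility, and it absorbs the limit in $d$. We may therefore compute (4) with $F_h$ in place of $K$, in the ordinary derived category.

Let $k_Z$ be the test sheaf in (4). On $\Omega\times\mathbb R$ we have $F_h\simeq R\mathcal Hom(k_{\{t+\operatorname{Re}h>0\}},k)$. Poincaré–Verdier duality [KS90, Chapter III] gives
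$$\operatorname{RHom}(k_Z,F_h)\simeq R\Gamma_c\bigl(Z\cap\{t+\operatorname{Re}h>0\};k\bigr)^\vee[-3]\simeq R\Gamma_c(A;k)^\vee[-2],$$
where
$$A=\{z\in\Omega:\ -\delta|z_a|^{-\varepsilon}<\operatorname{Re}(h-f)\le c\}.$$
The second isomorphism is integration in $t$. The fibre over a point of $A$ is a nonempty open interval, and every other fibre is half-open or empty.

Suppose $h-f$ is bounded. For large $c$ and a small enough sector $\Omega$, we have $A=\Omega$, so $\operatorname{RHom}(k_Z,F_h)\simeq k$. A generator is the morphism that is the identity on all common nonzero stalks. The transition maps preserve it, so the limit is $k$.

Suppose $h-f$ has a pole of order $m>0$. Take $\varepsilon<m$, and let $\Omega$ be a sector of small aperture and then of small radius. If the leading term of $h-f$ has nonzero real part in the direction $\theta$, then $A$ is empty. Otherwise $\operatorname{Re}(h-f)$ is strictly monotone on each arc $|z_a|=\text{const}$ of $\Omega$, with end values of opposite signs and of size $\asymp|z_a|^{-m}$. Then $A$ meets each arc in a half-open interval. In both cases $R\Gamma_c(A;k)=0$, so the limit is $0$. ∎

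**Corollary 6.** *Let $(a,\theta,f)$ be admissible, with Legendre transform $(b,\eta,g)$.*

1. *If $K$ has normal form at $a$, then $\mathsf G_{(b,\eta,g)}(\mathsf LK)\simeq k^{\overline N(f)}$.*
2. *Let $\mathcal M$ be a holonomic algebraic $\mathcal D_{\mathbb V}$-module with Fourier transform $\widehat{\mathcal M}$. The multiplicity of $(a,\theta,f)$ as an exponential factor of $\mathcal M$ equals that of $(b,\eta,g)$ for $\widehat{\mathcal M}$.*

*Proof.* Part 1 follows from Theorem 1 and Lemma 5.

For part 2, take $k=\mathbb C$ and use the same two facts about the Riemann–Hilbert correspondence as [DK18]. First, the enhanced solution complex $\mathcal Sol^{\mathrm E}(\mathcal M)$ has normal form at every point, with the multiplicities of the Hukuhara–Levelt–Turrittin decomposition of $\mathcal M$ ([DK16]; see also [Ka]). Second, $\mathcal Sol^{\mathrm E}(\widehat{\mathcal M})\simeq\mathsf L\,\mathcal Sol^{\mathrm E}(\mathcal M)$ by [KS16]. Apply Theorem 1 to $\mathcal Sol^{\mathrm E}(\mathcal M)$ and evaluate both sides by Lemma 5. ∎
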